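# How fast does a population settle in a convex habitat under non-local dispersal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fundamental gap problem for the dispersal operator
$$\mathcal T[u](x)=g(x)\int_\Omega J(y-x)\,u(y)\,dy\qquad\text{for } x\in\Omega,$$
where $\Omega\subset\mathbb R^N$ is a convex domain of diameter $D$. For every log-concave kernel $J$ that is positive near the origin, we bound the relative spectral gap from below by an explicit multiple of $D^{-2}$ for large $D$, uniformly in the shape of $\Omega$. The kernel may carry a drift when $g$ is constant, and $g$ may be any log-concave function when $J$ is even. For a class of radial kernels that includes the uniform density on a ball, the constant is independent of the dimension. Both bounds are optimal up to universal factors. Log-concavity cannot be weakened to radial monotonicity: for a mixture of two uniform kernels and $N\ge4$, the gap can be exponentially small in $D$.

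## 1. Introduction

Consider a rare population with separate generations, living in a habitat $\Omega$ with lethal surroundings. Its density is commonly described by the integrodifference equation [16]
$$n_{t+1}(y)=\int_\Omega J(y-x)\,g(x)\,n_t(x)\,dx\qquad\text{for }y\in\Omega. \tag{1.1}$$
Here $g$ is the growth factor and $J$ is the dispersal kernel. If the habitat shifts by a vector $c$ in each generation, as in [23], then (1.1) holds in the moving frame with the non-symmetric kernel $J(\cdot+c)$.

The operator in (1.1) is the adjoint of $\mathcal T$. Its principal eigenvalue $\mu$ decides whether the population persists. The rate at which the profile of $n_t$ forgets its initial state is given by the *relative gap*
$$\gamma:=1-\sup\Big\{\frac{|\nu|}{\mu}\ \Big|\ \nu\in\operatorname{spec}(\mathcal T),\ \nu\ne\mu\Big\}.$$
For $g\equiv1$, this is the rate of convergence to quasi-stationarity of the random walk killed outside $\Omega$.

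We work under the following assumptions.

**(H1)** $\Omega\subset\mathbb R^N$ is a bounded open convex set of diameter $D$, and $g:\Omega\to(0,\infty)$ is log-concave.

**(H2)** $J$ is a log-concave probability density on $\mathbb R^N$.

**(H3)** There are $r>0$ and $b\ge0$ such that $J(z)\ge e^{-b}\sup J$ for $|z|\le r$.

Assumption (H3) only says that $0$ is interior to the support of $J$. If it fails, all jumps lie in a half-space and $\mathcal T$ has spectral radius zero.

For local diffusion the gap problem is well understood. Singer, Wong, Yau and Yau [22] proved that, for $V$ and $\Omega$ convex, the first two Dirichlet eigenvalues of $-\Delta+V$ differ by at least $\pi^2/(4D^2)$. Andrews and Clutterbuck [2] obtained the sharp value $3\pi^2/D^2$. These bounds do not deteriorate when the domain is thin or pointed.

For non-local operators, the problem has mostly been studied for the fractional Laplacian. Bounds of the right order are known in planar domains with two axes of symmetry [3, 10] and in thin planar convex domains [6]. A weaker bound holds in all bounded open sets [17]. For integrable kernels, Hopf's inequality [13] gives a bound that typically decays at least exponentially in $D$, and a quantitative gap for confining potentials is obtained in [1]. Bounds of diffusive order for killed walks on graphs are proved in [9], with constants that depend on the John or inner uniformity constants of the domain. To our knowledge, no bound of order $D^{-2}$ valid for all convex domains was available for compactly supported kernels, even for the uniform density on a ball.

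Our first result gives such a bound for all log-concave kernels.

**Theorem 1.1.** *Assume (H1)–(H3), and that $g$ is constant or $J$ is even. Then*
$$\gamma\ \ge\ 10^{-4}\,\min\Big\{1,\ \frac{r^2}{(N+b)^2D^2}\Big\}.$$

The theorems of [2, 22] are also independent of the dimension. We recover this feature for a class of radial kernels. For radial $J$, set $\sigma^2:=N^{-1}\int|z|^2J(z)\,dz$.

**Theorem 1.2.** *Assume (H1) with $g$ constant. Let $J(z)=F(|z|^2)$ be a probability density, with $F$ non-increasing and log-concave. Then, for a universal constant $c>0$,*
$$\gamma\ \ge\ c\,\min\Big\{\frac1N,\ \frac{\sigma^2}{D^2}\Big\}.$$

Thus $\gamma\ge c\,\sigma^2/D^2$ as soon as $D$ exceeds the typical jump length $\sigma\sqrt N$. The class contains the uniform density on a ball, the Gaussian, the kernels proportional to $(1-|z|^2)_+^k$, and the standard mollifier. Both theorems are optimal up to universal factors (Proposition 7.2).

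For radial kernels we can also find the order of the gap in each individual habitat. Let $\varphi$ be the principal eigenfunction of $\mathcal T$, and let $p$ be the probability density proportional to $\varphi^2/g$. Put $L^2:=\int|x-\bar x|^2p(x)\,dx$, where $\bar x$ is the mean of $p$.

**Theorem 1.3.** *Assume (H1)–(H2) with $J$ radial. Then, for a universal constant $c>0$,*
$$c\,\min\Big\{1,\ \frac{\sigma^2}{NL^2}\Big\}\ \le\ \gamma\ \le\ \frac{N\sigma^2}{2L^2}.$$

Last, we show that a mixture of short and long range dispersal can behave very differently.

**Theorem 1.4.** *Let $N\ge4$ and $g\equiv1$. There are a kernel $J$ proportional to $\mathbf 1_{B_1}+\delta\mathbf 1_{B_R}$, constants $c,C>0$, and convex domains of arbitrarily large diameter $D$, for which $\gamma\le Ce^{-cD}$.*

### 1.1. Further comments

We pair the principal eigenfunctions of $\mathcal T$ and of its adjoint, a classical device for non-symmetric dispersal (see for example [7]). This turns $\mathcal T/\mu$ into a Markov operator. We then follow the conductance method of [18, 19], which requires the transition laws from nearby points to overlap.

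That overlap is not uniform here, because the conditioned walk has an arbitrarily strong drift near a sharp tip of $\Omega$. The new ingredient is to contract each jump slightly towards its starting point. This produces a second log-concave density $p_*$, which gives little weight to the points where overlap fails but still carries most of the mass of every slow eigenfunction. Isoperimetry is applied to $p_*$ instead of the stationary density.

For Theorem 1.2 we also adapt two ideas from the analysis of the ball walk by Kannan, Lovász and Simonovits [15]. These are a Brunn–Minkowski argument for the overlap, and a distance that records the local mass.

We do not obtain the best numerical constants. The fractional Laplacian is not covered, since its ground state need not be log-concave [8].

Section 2 collects known inequalities, and Section 3 treats the principal eigenfunctions. In Section 4 we construct $p_*$ and reduce the gap estimate to an inequality for sets. Theorems 1.1 and 1.3 are proved in Section 5, Theorem 1.2 in Section 6, and Theorem 1.4 in Section 7.

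### 1.2. Notations

- Functions on $\Omega$ are extended by zero, and $A^c:=\Omega\setminus A$.
- A density and the measure it defines are denoted by the same letter.
- Multiplying $J$ by a constant does not change $\gamma$. In Sections 3–6 we normalise $\sup J=1$.
- We set $M:=N+b$, $\ s:=\dfrac1{10M}$ and $\zeta:=\min\Big\{1,\dfrac{r}{MD}\Big\}$. Note that
$$(1-s)^Ne^{-bs}\ \ge\ 1-Ms=\tfrac9{10}. \tag{1.2}$$

## 2. Log-concavity and isoperimetric inequalities

We use the following published results.

**(P)** Marginals of log-concave functions are log-concave [20, 5].

**(PL)** If $f_0,f_1,f\ge0$ are measurable and $f(\frac{y+y'}2)\ge\sqrt{f_0(y)f_1(y')}$ for all $y,y'$, then $\int f\ge(\int f_0\int f_1)^{1/2}$ [20, 5].

**(V)** If $X$ has a log-concave density $f$ on $\mathbb R^N$, then $\operatorname{Var}(\log f(X))\le N$ [12].

**(I)** Let $\omega$ be a log-concave probability density on a convex subset $\mathcal X$ of a Euclidean space. Let $S_1,S_2\subset\mathcal X$ be Borel sets at distance at least $d>0$. Then
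$$\omega\big(\mathcal X\setminus(S_1\cup S_2)\big)\ \ge\ \kappa\,\min\{\omega(S_1),\omega(S_2)\}. \tag{2.1}$$
One can take $\kappa=2d/\operatorname{diam}\mathcal X$ [11, 19]. One can also take $\kappa=c_0\,d\,(\int|x-x_0|^2d\omega)^{-1/2}$ for any point $x_0$, where $c_0>0$ is universal [14, 4].

We apply (2.1) through the following observation.

**Lemma 2.1.** *Let $\omega$ be a finite measure, and let $S_1,S_2$ be disjoint sets satisfying (2.1) with $0<\kappa\le1$. Then, for every measurable $A\subset\mathcal X$,*
$$\min\{\omega(A),\omega(\mathcal X\setminus A)\}\le\frac2\kappa\,E,\qquad E:=\omega(A\setminus S_1)+\omega\big((\mathcal X\setminus A)\setminus S_2\big).$$

*Proof.* The complement of $S_1\cup S_2$ has measure at most $E$. Hence the left side is at most $\min\{\omega(S_1),\omega(S_2)\}+E\le E/\kappa+E$. ∎

## 3. The principal eigenfunctions

### 3.1. Existence and log-concavity

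The next lemma follows the argument of Brascamp and Lieb [5].

**Lemma 3.1.** *Assume (H1)–(H3). The spectral radius $\mu$ of $\mathcal T$ on $L^2(\Omega)$ is a positive, algebraically simple eigenvalue. There are bounded, positive, log-concave functions $\varphi,\psi$ on $\Omega$ with $\mathcal T\varphi=\mu\varphi$ and $\mathcal T^*\psi=\mu\psi$.*

*Proof.* The operator $\mathcal T$ has a bounded kernel, so it is compact. For an integer $k>D/r$, any two points of $\Omega$ are joined inside $\Omega$ by $k$ steps shorter than $r$. So $\mathcal T^k$ has a positive kernel.

By Jentzsch's theorem [21, Ch. V], the spectral radius of such an operator is a positive, algebraically simple, strictly dominant eigenvalue with an a.e. positive eigenfunction. The same then holds for $\mathcal T$ and $\mathcal T^*$. In particular, $\mu^{-n}\mathcal T^n1$ converges in $L^2$ to an a.e. positive eigenfunction $\varphi$.

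By (P), each $\log(\mu^{-n}\mathcal T^n1)$ is concave. A subsequence converges a.e. to a finite limit, hence locally uniformly in $\Omega$. So $\varphi$ is positive and log-concave. Both sides of $\mathcal T\varphi=\mu\varphi$ are continuous in $\Omega$, so the equation holds everywhere and $\varphi$ is bounded. The argument for $\psi$ is the same. ∎

Normalise $\int\psi\varphi=1$ and define
$$p:=\psi\varphi,\qquad a:=\frac{\psi g}{\mu},\qquad H_x(y):=J(y-x)\varphi(y),\qquad q(x,y):=a(x)H_x(y).$$
The two eigenvalue equations say that both marginals of $q$ equal $p$. If $J$ is even, then $\psi$ is proportional to $\varphi/g$, so $q$ is symmetric.

### 3.2. A global Harnack inequality

When $J$ is not even, the following estimate replaces the symmetry of $q$. It does not involve the inradius of $\Omega$.

**Lemma 3.2.** *Assume (H1)–(H3) with $g$ constant, and let $n:=\lceil D/r\rceil$. Then $\sup_\Omega\varphi\le e^{4Mn}\inf_\Omega\varphi$.*

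*Proof.* We may take $g\equiv1$. Fix $x,x_0\in\Omega$. With $y_0=x$, we have
$$\mu^n\varphi(x)=\int_{\Omega^n}\prod_{k=1}^nJ(y_k-y_{k-1})\,\varphi(y_n)\,dy_1\cdots dy_n .$$
Restrict the integral to the points $y_k=x+t_k(x_k-x)$, where $x_k\in\Omega$ and $t_k=k/(2n)$. The Jacobian of this substitution is $(n!/(2n)^n)^N\ge(2e)^{-nN}$. Moreover,
$$y_k-y_{k-1}=t_{k-1}(x_k-x_{k-1})+(1-t_{k-1})w_k,\qquad |w_k|=\frac{|x_k-x|}{2n(1-t_{k-1})}\le r .$$
Since $J\le1$ is log-concave, $J(y_k-y_{k-1})\ge e^{-b}J(x_k-x_{k-1})$. Since $t_n=1/2$,
$$\varphi(y_n)\ge\sqrt{\varphi(x)\varphi(x_n)}\ge\varphi(x_n)\sqrt{\varphi(x)/\sup\varphi}.$$
Integrating in $x_1,\dots,x_n$ gives
$$\mu^n\varphi(x)\ \ge\ e^{-2Mn}\sqrt{\varphi(x)/\sup\varphi}\ \mu^n\varphi(x_0).$$
Taking the supremum over $x_0$ proves the lemma. ∎

## 4. Analysis of the contracted density

In this section the assumptions of Theorem 1.1 are in force.

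### 4.1. Definition and overlap

For $x,x'\in\Omega$, set
$$G_x(y):=H_x(y)^{1-s}\varphi(x)^s,\qquad m(x):=\int G_x(y)\,dy,\qquad p_*:=a\,m,$$
$$O(x,x'):=\int\min\{H_x(y),H_{x'}(y)\}\,dy .$$
By (P), the functions $m$ and $p_*$ are log-concave. They are positive on $\Omega$. For every Borel set $B\subset\Omega$, we have
$$O(x,x')\le\int_{B^c}H_x+\int_BH_{x'}. \tag{4.1}$$

**Lemma 4.1.** *If $|x-x'|\le sr$, then $O(x,x')\ge\frac9{10}\max\{m(x),m(x')\}$. In particular, $\frac9{10}p_*\le p$.*

*Proof.* Let $\tilde y=(1-s)y+sx$. Then $\tilde y-x'=(1-s)(y-x)+s\,\frac{x-x'}s$. Log-concavity and (H3) give
$$J(\tilde y-x')\ge e^{-bs}J(y-x)^{1-s},\qquad \varphi(\tilde y)\ge\varphi(y)^{1-s}\varphi(x)^s .$$
So $H_{x'}(\tilde y)\ge e^{-bs}G_x(y)$, and the same bound holds for $H_x(\tilde y)$. Integrating in $y$ and using (1.2), we get $O(x,x')\ge\frac9{10}m(x)$. The roles of $x$ and $x'$ can be exchanged. For the last assertion, take $x'=x$ and multiply by $a(x)$. ∎

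In the other direction, $J^{1-s}\ge J$ gives, for every measurable $f$,
$$\int|f|^2p_*\ \ge\ \iint q(x,y)\,|f(x)|^2\Big(\frac{\varphi(x)}{\varphi(y)}\Big)^s\,dx\,dy . \tag{4.2}$$

### 4.2. From sets to eigenvalues

For Borel sets $A,B\subset\Omega$, let
$$\Phi(A,B):=\iint q\,|\mathbf 1_A(x)-\mathbf 1_B(y)|=\int_Aa(x)\Big(\int_{B^c}H_x\Big)dx+\int_{A^c}a(x)\Big(\int_BH_x\Big)dx .$$

**Proposition 4.2.** *Suppose that, for some $K>0$,*
$$\min\{p_*(A),p_*(A^c)\}\le K\,\Phi(A,B)\qquad\text{for all Borel sets }A,B\subset\Omega. \tag{4.3}$$
*Then $\gamma\ge\min\{\varepsilon_0,\ 1/(18K^2)\}$. Here $\varepsilon_0=1/9$ if $J$ is even, and $\varepsilon_0=10^{-4}\zeta^2$ otherwise.*

*Proof.* Let $\mathcal Tu=\theta\mu u$ with $u\not\equiv0$ and $\theta\in\mathbb C\setminus\{0,1\}$. Put $\varepsilon:=1-|\theta|$, and assume $\varepsilon\le\varepsilon_0$. We must show that $\varepsilon\ge1/(18K^2)$.

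The equation gives $|u|\le Cg$, so $f:=u/\varphi$ belongs to $L^2(p)$. Indeed, $|f|^2p$ is proportional to $|u|^2/g$ when $J$ is even, and $\inf\varphi>0$ when $g$ is constant. Pairing the equation with $\psi$ gives $\int fp=0$.

Normalise $\int|f|^2p=1$ and set $h:=(\theta/|\theta|)f$. Since $\int q(x,y)f(y)\,dy=\theta f(x)p(x)$, we have
$$\iint q\,\overline{h(x)}f(y)=|\theta|,\qquad\iint q\,|h(x)-f(y)|^2=2\varepsilon . \tag{4.4}$$

**Claim 4.3.** *We have $p_*(\Omega)\ge1$ and $\int|f|^2p_*\ge8/9$.*

We first finish the proof assuming the claim.

*Step One: a lower bound.* By Lemma 4.1, the measure $\omega:=p-\frac9{10}p_*$ is non-negative. By the claim, $\omega(\Omega)\le\frac1{10}$ and $\int|h|^2d\omega\le\frac15$. For $z\in\mathbb C$ we have $\int|h-z|^2p=1+|z|^2$, while $\int|h-z|^2d\omega\le\frac25+\frac15|z|^2$. Therefore
$$\int|h-z|^2p_*\ \ge\ \tfrac23\,(1+|z|^2). \tag{4.5}$$

*Step Two: an upper bound.* Let $v,w\in L^2(p)$ be real, and suppose that $0$ is a median of $v$ for $p_*$. Apply (4.3) to $A=\{v|v|>t\}$ and $B=\{w|w|>t\}$, and integrate over $t\in\mathbb R$. This gives
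$$\int v^2p_*\le K\iint q\,|v(x)-w(y)|\,\big(|v(x)|+|w(y)|\big).$$
Choose $z$ whose real and imaginary parts are $p_*$-medians of those of $h$. Use the last inequality for the real parts of $(h-z,f-z)$, then for the imaginary parts, and add. By Cauchy–Schwarz and (4.4),
$$\int|h-z|^2p_*\le K\iint q\,|h(x)-f(y)|\,\big(|h(x)-z|+|f(y)-z|\big)\le2K\sqrt{2\varepsilon}\,\sqrt{1+|z|^2}.$$
Comparing with (4.5) yields $\sqrt{2\varepsilon}\ge1/(3K)$, as required. ∎

*Proof of the Claim.* Suppose first that $J$ is even. Symmetrise the right side of (4.2) in $(x,y)$ and use the arithmetic–geometric mean inequality. With (4.4), we obtain
$$\int|f|^2p_*\ge\iint q\,|f(x)||f(y)|\ge|\theta|\ge\tfrac89 .$$
The same computation with $1$ in place of $f$ gives $p_*(\Omega)\ge1$.

Suppose now that $J$ is not even, so that $g$ is constant. By Lemma 3.2, we can subtract a constant from $\log\varphi$ to obtain a function $U$ with $|U|\le2Mn\le4M/\zeta$. Jensen's inequality in (4.2) gives $\int|f|^2p_*\ge e^{sI}$, where
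$$I:=\iint q\,|f(x)|^2\big(U(x)-U(y)\big)=\iint q\,\big(|f(y)|^2-|f(x)|^2\big)U(y).$$
The second equality holds because the two marginals of $q$ agree. Since $|h|=|f|$, (4.4) and Cauchy–Schwarz give
$$s|I|\le s\cdot\frac{4M}\zeta\cdot2\sqrt{2\varepsilon}\le0.012 .$$
Hence $\int|f|^2p_*\ge8/9$. With $1$ in place of $f$ we have $I=0$, so $p_*(\Omega)\ge1$. ∎

Note that the proof of $p_*(\Omega)\ge1$ uses neither (4.3) nor the eigenfunction $u$.

## 5. The gap for general log-concave kernels

*Proof of Theorem 1.1.* Fix Borel sets $A,B\subset\Omega$. With $\eta=9/20$, define
$$S_1:=\Big\{x\in\Omega\ \Big|\ \int_{B^c}H_x<\eta\,m(x)\Big\},\qquad S_2:=\Big\{x\in\Omega\ \Big|\ \int_BH_x<\eta\,m(x)\Big\}.$$
If $x\in S_1$ and $x'\in S_2$, then (4.1) gives $O(x,x')<\frac9{10}\max\{m(x),m(x')\}$. By Lemma 4.1, the sets $S_1$ and $S_2$ are at distance at least $sr$. Their definition also gives
$$p_*(A\setminus S_1)+p_*(A^c\setminus S_2)\le\Phi(A,B)/\eta .$$

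Since $2sr/D\ge\zeta/5$, inequality (2.1) holds for $p_*$ with $\kappa=\zeta/5$. By Lemma 2.1, (4.3) holds with $K=2/(\kappa\eta)=200/(9\zeta)$. Then $1/(18K^2)>10^{-4}\zeta^2$, and Proposition 4.2 concludes the proof. ∎

For radial kernels, the constants in (H3) can be expressed through $\sigma$.

**Lemma 5.1.** *A radial log-concave kernel satisfies (H3) with $b=N$ and $r=\sigma\sqrt N/6$.*

*Proof.* We have $J(0)=\sup J=1$. Let $r_0:=\sup\{|z|\mid J(z)\ge e^{-N}\}$. Then $\int J\ge e^{-N}|B_{r_0}|$, and log-concavity gives $J(z)\le e^{-N|z|/r_0}$ for $|z|>r_0$. Since $te^{1-t}\le e^{-t/3}$ for $t\ge4$,
$$N\sigma^2=\frac{\int|z|^2J}{\int J}\le16r_0^2+Nr_0^2\int_4^\infty t\,(te^{1-t})^N\,dt\le25r_0^2 .$$
Hence $\sigma\sqrt N/6<r_0$. ∎

*Proof of Theorem 1.3.* With the constants of Lemma 5.1, we have $sr=\sigma/(120\sqrt N)$. Since $p_*\le\frac{10}9p$ and $p_*(\Omega)\ge1$, the normalised density $p_*/p_*(\Omega)$ has second moment at most $\frac{10}9L^2$ about $\bar x$. Repeat the proof of Theorem 1.1 with the second value of $\kappa$ in (I). This gives (4.3) with $K\le C\max\{1,\sqrt NL/\sigma\}$, and the lower bound follows from Proposition 4.2.

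For the upper bound, the operator $f\mapsto\mathcal T[\varphi f]/(\mu\varphi)$ is self-adjoint on $L^2(p)$. It is unitarily equivalent to the operator with kernel $\mu^{-1}\sqrt{g(x)}\,J(y-x)\sqrt{g(y)}$, so it has the same non-zero eigenvalues as $\mathcal T/\mu$. Testing it on the coordinates of $x-\bar x$ gives
$$2\gamma L^2\le\iint q\,|x-y|^2=\frac{\int|z|^2J(z)W(z)\,dz}{\int J(z)W(z)\,dz},\qquad W(z):=\int\varphi(x)\varphi(x+z)\,dx .$$
The function $W$ is even and log-concave, so its spherical means are non-increasing. By Chebyshev's integral inequality, the last quotient is at most $N\sigma^2$. ∎

## 6. A dimension-free estimate

We now prove Theorem 1.2. Let $g\equiv1$ and $J(z)=F(|z|^2)$, and take $b$ and $r$ from Lemma 5.1. Then $r\sqrt s\ge\sigma/27$.

### 6.1. Step One: overlap at distance $r\sqrt s$

Compared with Lemma 4.1, we gain a factor $s^{-1/2}$ in the distance. The price is that the maximum becomes a minimum.

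**Lemma 6.1.** *If $|x-x'|\le r\sqrt s$, then $O(x,x')\ge\frac9{20}\min\{m(x),m(x')\}$.*

*Proof.* By Lemma 4.1 we may assume $d:=|x-x'|>0$. Let $\mathbf e:=(x'-x)/d$ and
$$\rho(y):=\max\{|y-x|^2,|y-x'|^2\},\qquad \underline H:=\min\{H_x,H_{x'}\}=F(\rho)\,\varphi .$$
The function $\rho$ is convex, and $\rho\le d^2$ on the segment $[x,x']$. Suppose that $\xi\in[x,x']$ and that $\rho(w)\le t+d^2$ for some $t\ge0$. Then
$$\rho\big((1-s)w+s\xi\big)\le(1-s)t+d^2\le(1-s)t+sr^2 .$$
Since $F$ is non-increasing and log-concave, it follows that
$$\underline H\big((1-s)w+s\xi\big)\ \ge\ e^{-bs}\,\big(F(t)\varphi(w)\big)^{1-s}\varphi(\xi)^s . \tag{6.1}$$

Consider the half-spaces $Z:=\{y\mid(y-x)\cdot\mathbf e\le0\}$ and $Z':=\{y\mid(y-x')\cdot\mathbf e\ge0\}$. If $y\notin Z$, then $\rho(y)\le|y-x|^2+d^2$. Apply (6.1) with $w=y$, $\xi=x$ and $t=|y-x|^2$, integrate, and use (1.2). Together with the symmetric argument, this gives
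$$O(x,x')\ge\tfrac9{10}\int_{\mathbb R^N\setminus Z}G_x,\qquad O(x,x')\ge\tfrac9{10}\int_{\mathbb R^N\setminus Z'}G_{x'} . \tag{6.2}$$

Next let $y=x+v\in Z$, $\ y'=x'+v'\in Z'$ and $w=(y+y')/2$. Since $v\cdot\mathbf e\le0\le v'\cdot\mathbf e$, we have $|(v+v')\cdot\mathbf e|\le|v-v'|$. Hence
$$\rho(w)=\frac{|v|^2+|v'|^2}2-\frac{|v-v'|^2}4+\frac d2\,|(v+v')\cdot\mathbf e|+\frac{d^2}4\ \le\ \frac{|v|^2+|v'|^2}2+\frac{d^2}2 .$$
Apply (6.1) with $\xi=(x+x')/2$ and $t=(|v|^2+|v'|^2)/2$. By log-concavity of $F$ and $\varphi$,
$$\underline H\big((1-s)w+s\xi\big)\ge e^{-bs}\sqrt{G_x(y)\,G_{x'}(y')} .$$
Now (PL) and (1.2) give
$$O(x,x')\ge\tfrac9{10}\Big(\int_ZG_x\int_{Z'}G_{x'}\Big)^{1/2}. \tag{6.3}$$

If $\int_ZG_x\ge m(x)/2$ and $\int_{Z'}G_{x'}\ge m(x')/2$, the lemma follows from (6.3). Otherwise it follows from (6.2). ∎

### 6.2. Step Two: isoperimetry in one more dimension

*Proof of Theorem 1.2.* On the convex set
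$$\mathcal X:=\{(x,t)\in\Omega\times\mathbb R\mid t<\log m(x)\},$$
consider the log-concave density $\omega(x,t):=a(x)e^t$. Its marginal in $x$ is $p_*$.

We first bound the variance of $t$ under the normalised measure. We may take $\psi=\varphi$, so that $p=\varphi^2$ and $p_*=\varphi m/\mu$. With $\chi:=p_*/p\in(0,\frac{10}9]$, we have $m^2=\mu^2\chi\,p_*$. By (V), $\operatorname{Var}(\log p_*)\le N$. Since $p_*(\Omega)\ge1$,
$$\operatorname{Var}(\log\chi)\le\int\chi\,(\log\chi)^2\,p\le1 .$$
Therefore $\operatorname{Var}(\log m)\le\frac14(\sqrt N+1)^2\le N$. The variable $\log m(x)-t$ is standard exponential and independent of $x$, so $\operatorname{Var}(t)\le N+1$.

Fix Borel sets $A,B\subset\Omega$. With $\eta=1/20$, define
$$S_1:=\Big\{(x,t)\in\mathcal X\ \Big|\ \int_{B^c}H_x<\eta e^t\Big\},\qquad S_2:=\Big\{(x,t)\in\mathcal X\ \Big|\ \int_BH_x<\eta e^t\Big\}.$$
Suppose that $(x,t)\in S_1$, $(x',t')\in S_2$ and $|x-x'|\le r\sqrt s$. By Lemma 6.1 and (4.1),
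$$\tfrac9{20}\,e^{\min\{t,t'\}}\le O(x,x')<\tfrac1{10}\,e^{\max\{t,t'\}},$$
which forces $|t-t'|>1$.

In the coordinates $(x,\,Dt/\sqrt N)$, the sets $S_1$ and $S_2$ are thus at distance at least $\min\{\sigma/27,\ D/\sqrt N\}$. In the same coordinates, the second moment of the normalised measure about its mean is at most $3D^2$. By (I), inequality (2.1) holds with
$$\kappa=c_1\min\{\sigma/D,\ N^{-1/2}\},$$
where $c_1\in(0,1]$ is universal.

Let $\hat A:=\mathcal X\cap(A\times\mathbb R)$. On $\hat A\setminus S_1$ we have $e^t\le\eta^{-1}\int_{B^c}H_x$, and on $(\mathcal X\setminus\hat A)\setminus S_2$ we have $e^t\le\eta^{-1}\int_BH_x$. Integrating in $t$ gives
$$\omega(\hat A\setminus S_1)+\omega\big((\mathcal X\setminus\hat A)\setminus S_2\big)\le\Phi(A,B)/\eta .$$
By Lemma 2.1, (4.3) holds with $K=40/\kappa$. Since $J$ is even, Proposition 4.2 concludes the proof. ∎

## 7. Thin habitats and kernels that are not log-concave

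In this section $J$ is radial and bounded. For a compact self-adjoint operator, $\mu_1\ge\mu_2$ denote the first two max–min values. Thus $\gamma\le1-\mu_2/\mu_1$.

### 7.1. Optimality of the estimates

**Lemma 7.1.** *Let $k<N$, and suppose that $J$ is continuous at $(z,0)$ for a.e. $z\in\mathbb R^k$. Let $\Omega'\subset\mathbb R^k$ be a bounded convex domain, and let $w$ be a positive affine function on $\overline{\Omega'}$. Consider $\mathcal T$ with $g\equiv1$ on the convex domain*
$$\Omega_\tau:=\big\{(x,y)\ \big|\ x\in\Omega',\ y\in(0,\tau w(x))\times(0,\tau)^{N-k-1}\big\}.$$
*As $\tau\to0$, its ratio $\mu_2/\mu_1$ tends to that of the operator $\mathcal S$ on $L^2(\Omega')$ with kernel $\sqrt{w(x)}\,J(x'-x,0)\sqrt{w(x')}$.*

*Proof.* Rescale each fibre to the unit cube. Then $\tau^{k-N}\mathcal T$ is unitarily equivalent to an operator on $\Omega'\times(0,1)^{N-k}$ with kernel $\sqrt{w(x)}\,J(x'-x,O(\tau))\sqrt{w(x')}$. By dominated convergence, it converges in Hilbert–Schmidt norm. The limit has the same non-zero eigenvalues as $\mathcal S$, with the same multiplicities. ∎

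**Proposition 7.2.** *In every dimension and for large $D$, Theorem 1.1 is optimal up to a universal factor for $J\propto e^{-|z|}$. The same holds for Theorem 1.2 and the Gaussian kernel.*

*Proof.* By Lemma 7.1 with $k=1$ and $w\equiv1$, it is enough to consider the interval $(0,D)$ with the kernel $j(t)\propto J(t,0)$. Normalise $j$ to have unit mass, and let $v$ be its variance. Then $\mu_1\le1$ and $1-\hat j(\xi)\le v\xi^2/2$. Testing on the span of $\sin(\pi t/D)$ and $\sin(2\pi t/D)$ gives
$$1-\mu_2/\mu_1\le2\pi^2v/D^2 .$$
For $e^{-|z|}$ we have $v=2$, and (H3) holds with $r=b=N$, so that $r/(N+b)=1/2$. For the Gaussian we have $v=\sigma^2$. ∎

### 7.2. An exponentially small gap

We build a convex habitat whose two ends are equally favourable and whose middle is worse. One end suits the short jumps and the other suits the long ones.

*Proof of Theorem 1.4.* Let $\Lambda$ be a large constant, and put
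$$V:=\frac{4\pi}3,\qquad R:=\Lambda^2,\qquad\delta:=\frac{V}{2\pi R\Lambda^2},\qquad J:=\mathbf 1_{B_1}+\delta\mathbf 1_{B_R}.$$
For large $\ell$ and $\alpha\in[0.45,0.55]$, take
$$\Omega':=\big\{(t,x)\in(0,\ell)\times\mathbb R^2\ \big|\ |x|<\sqrt\Lambda+\Lambda t/\ell\big\},\qquad w:=1-\alpha t/\ell .$$
By Lemma 7.1 with $k=3$, it suffices to find $\alpha=\alpha(\ell)$ such that $\mathcal S$ satisfies $1-\mu_2/\mu_1\le Ce^{-c\ell}$. Indeed, $\Omega_\tau$ has diameter between $\ell$ and $2\ell$ when $\tau$ is small.

Let $\mathcal S^-$ and $\mathcal S^+$ be the compressions of $\mathcal S$ to $\{t<\ell/2\}$ and $\{t>\ell/2\}$. Let $\lambda^\pm$ be their largest eigenvalues.

*Step One: balancing the two halves.* Define
$$P_\alpha(u):=(1-\alpha u)(1+u^2)=1-\tfrac u2(1-u)^2+(\tfrac12-\alpha)\,u(1+u^2).$$
Below, $o(1)$ denotes terms that are uniformly small when first $\Lambda$ and then $\ell$ are large. At a point $X=(t,x)$ with $u=t/\ell$,
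$$w(X)\int_{\Omega'}J(X'-X,0)\,dX'\le V(1-\alpha u)\Big(1+\big(u+\Lambda^{-1/2}+\tfrac R\ell\big)^2\Big)=V\big(P_\alpha(u)+o(1)\big). \tag{7.1}$$
The operator $\mathcal S$ is similar to the one with kernel $w(X)J(X'-X,0)$. Hence $\lambda^\pm$ is at most the supremum of (7.1) over the corresponding half.

For lower bounds, test on the indicator functions of the cylinders
$$(0,\sqrt\ell)\times\{|x|<\sqrt\Lambda\}\qquad\text{and}\qquad(\ell-\sqrt\ell,\ell)\times\{|x|<\Lambda\}.$$
In each cylinder, all but a fraction $o(1)$ of the points are centres of unit balls contained in it. In the second, all but a fraction $o(1)$ of the points also have a portion of the cylinder of volume at least $2\pi\Lambda^2\sqrt{R^2-4\Lambda^2}$ within distance $R$. Therefore
$$\lambda^-\ge V\big(1-o(1)\big),\qquad\lambda^+\ge V\big(2(1-\alpha)-o(1)\big).$$

Fix $\Lambda$ so that all these errors are at most $1/200$ for large $\ell$. On $[0,\frac12]$ we have $P_\alpha(u)\le1-u/16$, so $0.995V\le\lambda^-\le1.005V$ for every $\alpha$. For $\alpha=0.45$ we get $\lambda^+\ge1.09V$. For $\alpha=0.55$ we have $P_\alpha\le31/32$ on $[\frac12,1]$, so $\lambda^+\le0.98V$. By continuity, some $\alpha$ gives
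$$\lambda^-=\lambda^+=:\lambda\ge0.995V .$$

*Step Two: decay in the middle.* Since $P_\alpha(\frac12)\le31/32$, there is $c_2>0$ such that (7.1) is at most $0.98V$ for $|t-\ell/2|\le c_2\ell$.

Let $f$ be an $L^2$-normalised eigenfunction of $\mathcal S$, $\mathcal S^-$ or $\mathcal S^+$ with eigenvalue at least $\lambda$. Let $\beta_k$ be the supremum of $\sqrt w\,|f|$ on $\{|t-\ell/2|\le kR\}$. By the eigenvalue equation and Cauchy–Schwarz, $\beta_k\le C$ uniformly in $k$ and $\ell$. Since $J$ has range $R$, the equation also gives
$$\beta_k\le\frac{0.98}{0.995}\,\beta_{k+1}\qquad\text{whenever }kR\le c_2\ell .$$
Hence $\beta_1\le Ce^{-c\ell}$.

*Step Three: conclusion.* The kernel of $\mathcal S-(\mathcal S^-\oplus\mathcal S^+)$ is bounded. It vanishes unless both variables lie in the slab $\Omega'\cap\{|t-\ell/2|\le R\}$, whose volume is bounded independently of $\ell$.

Applying Step Two to the principal eigenfunction of $\mathcal S$ gives $\mu_1\le\lambda+Ce^{-c\ell}$. Testing $\mathcal S$ on the span of the principal eigenfunctions of $\mathcal S^-$ and $\mathcal S^+$ gives $\mu_2\ge\lambda-Ce^{-c\ell}$. Since $\mu_1\ge\lambda\ge0.995V$, the theorem follows. ∎
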